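\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tabs}{T_{\mathrm{A}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\occ}[1]{\left\langle #1\right\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restate}[2]
  {\renewcommand{\reptitle}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\title{Optimal Bounds on the Absorption Time\\ of the Moran Process on Regular Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Moran process, the descendants of a mutant of fitness $r>1$ compete for
the vertices of a directed graph until they occupy all of them or die out.
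D\'{\i}az, Goldberg, Richerby and Serna proved that this takes at most
$n^2\Delta$ expected steps on a strongly connected $\Delta$-regular digraph
with $n$ vertices. We show that it takes fewer than $3n^2$, whatever the degree
and the fitness. If the digraph is $\lambda$-edge-connected, we obtain the bound
$\frac{r+1}{2r}n^2/\lambda+O(n^2\log(2\Delta)/\Delta)$. For fixed~$r$, this has
the optimal order for all $1\le\lambda\le\Delta\le n/2-1$, and its leading
constant is optimal. In particular, when $1\ll\Delta\ll n$, the slowest
$\Delta$-regular digraph is asymptotically exactly as slow as the cycle. For
$\Delta>n/2-1$, the expected absorption time drops to $\Theta(n\log n)$. The
upper bounds come from a submartingale built from the numbers of mutants in the
in-neighbourhoods of the vertices.
\end{abstract}

\section{Introduction}

The Moran process on a graph~\cite{Moran,LHN} describes natural selection in a
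population with spatial structure. Every vertex of a digraph holds either a
\emph{mutant}, of fitness~$r$, or a \emph{non-mutant}, of fitness~$1$. In one
step, a vertex is drawn with probability proportional to its fitness, and its
type is copied to a uniformly random out-neighbour. Initially there is one
mutant, at a uniformly random vertex. If the digraph is strongly connected, the
mutants eventually occupy every vertex (\emph{fixation}) or none
(\emph{extinction}). The number of steps until this happens is the
\emph{absorption time},~$\Tabs$.

On undirected graphs, $E[\Tabs]$ is polynomial in the number~$n$ of
vertices~\cite{DGMRSS}. D\'{\i}az, Goldberg, Richerby and Serna~\cite{DGRS}
showed that it can be exponential on digraphs, but not on regular ones. Their
Theorem~1 states that, for $r>1$, every strongly connected digraph with all
in-degrees and out-degrees equal to~$\Delta$ satisfies
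\begin{equation}\label{eq:old}
  \frac{r-1}{r^2}\,nH_{n-1}\le E[\Tabs]\le n^2\Delta,
\end{equation}
where $H_k=1+\frac12+\dots+\frac1k$. They also gave examples for which they
proved a lower bound of order $n^2/\Delta^2$. This determines the worst case for
bounded degree. In general it leaves a gap of order~$\Delta^3$, and for dense
digraphs the upper bound is cubic in~$n$.

\subsection{Our contributions}

We close this gap for every degree. We assume throughout that $r>1$. Constants
in $O(\cdot)$ and $\Theta(\cdot)$ are absolute unless there is a subscript~$r$.
All of our upper and lower bounds hold for each position of the initial mutant,
and hence also for a random one.

\subsubsection{Upper bounds}

Our first result removes the degree from~\eqref{eq:old}.

\newcommand{\THMquad}{On every strongly connected regular digraph with $n$
vertices,
\[ E[\Tabs]\le 3\cdot\frac{r+1}{2r}\,n^2<3n^2. \]}
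\begin{theorem}\label{thm:quad}\THMquad\end{theorem}

Write $T(G)$ for the expected absorption time on~$G$, and $C_n$ for the directed
cycle. We have $T(C_n)\le\frac{r+1}{2r}n^2$, with asymptotic equality for
fixed~$r$, so Theorem~\ref{thm:quad} is within a factor of~$3$ of the truth. The
next theorem replaces this factor by $1+o(1)$ as the degree grows, and gains
further from connectivity. A digraph is \emph{$\lambda$-edge-connected} if at
least $\lambda$ edges leave every non-empty proper subset of its vertices.
Strong connectivity is the case $\lambda=1$.

\newcommand{\THMconn}{There is an absolute constant $C$ such that, for all
$r>1$ and $\lambda\ge1$, on every $\lambda$-edge-connected $\Delta$-regular
digraph with $n$ vertices,
\[ E[\Tabs]\le \frac{T(C_n)}{\lambda}+C\,\frac{n^2H_\Delta}{\Delta}. \]}
\begin{theorem}\label{thm:conn}\THMconn\end{theorem}

Both theorems are proved in Section~\ref{sec:regular}.

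\subsubsection{Optimality}

Let $M_r(n,\Delta,\lambda)$ be the maximum of $T(G)$ over all
$\lambda$-edge-connected $\Delta$-regular digraphs with $n$ vertices. In
Section~\ref{sec:slow} we determine its order for all values of $n$, $\Delta$
and~$\lambda$. Neither term in Theorem~\ref{thm:conn} can be dropped, and the
coefficient of the first is exact.

\newcommand{\THMtight}{Fix $r>1$ and let $1\le\lambda\le\Delta<n$ be integers.
\begin{enumerate}
\item[(i)] If $n\ge2\Delta+2$, then
$M_r(n,\Delta,\lambda)=\Theta_r(n^2/\lambda+n^2H_\Delta/\Delta)$.
\item[(ii)] If $n\le2\Delta+1$, then $M_r(n,\Delta,\lambda)=\Theta(n\log n)$.
\item[(iii)] If $\Delta/n\to0$ and $\lambda H_\Delta/\Delta\to0$, then
$M_r(n,\Delta,\lambda)=(1+o(1))\,\frac{r+1}{2r}\,n^2/\lambda$.
\end{enumerate}}
\begin{theorem}\label{thm:tight}\THMtight\end{theorem}

Thus, among all strongly connected $\Delta$-regular digraphs, the worst case is
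$\Theta_r(n^2)$ for every $\Delta<\lfloor n/2\rfloor$ and $\Theta(n\log n)$ for
every $\Delta\ge\lfloor n/2\rfloor$. It is $(1+o(1))T(C_n)$ when
$1\ll\Delta\ll n$. We do not determine the leading constant outside the range
of~(iii). Also, unlike our upper bounds, the lower bounds in (i) and~(iii) are
proved only for fixed~$r$.

For completeness we record a simple sharpening of the lower bound
in~\eqref{eq:old}. It has the optimal leading constant, because the complete
graph has $T(K_n)\sim(1+\frac1r)n\ln n$ for fixed~$r$~\cite{TPCN}.

\newcommand{\PROPlower}{On every strongly connected regular digraph with $n$
vertices,
\[ E[\Tabs]\ge\max\left\{T(K_n)-2n,\ \tfrac14nH_{n-1}\right\}. \]}
\begin{proposition}\label{prop:lower}\PROPlower\end{proposition}

\subsubsection{Neighbourhood potentials}

Let $m(S)$ be the number of edges that leave the set~$S$ of mutants. The process
waits in state~$S$ for about $n\Delta/m(S)$ steps. The upper bound
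in~\eqref{eq:old} allows $m(S)=1$ at each of the $O(n)$ expected changes of
state. However, a mutant that crosses a small cut has about $\Delta$ non-mutant
out-neighbours, so a long wait should be repaid by rapid progress. The
difficulty is that progress can be undone, and when $r$ is close to~$1$ it
almost always is.

We deal with this by measuring progress differently. In a $\Delta$-regular
digraph, let $x_w=x_w(S)$ be the number of in-neighbours of~$w$ that lie in~$S$,
and put
\begin{equation}\label{eq:Phi}
  \Phi(S)=\sum_{w}h(x_w),\qquad\text{where}\qquad
  h(x)=\frac{1-r^{-x}}{1-r^{-\Delta}}.
\end{equation}
So $h(x_w)$ is the probability that the mutants would take over the
in-neighbourhood of~$w$ if it were an isolated clique. We write $y^+$ for
$\max\{y,0\}$.

\newcommand{\LEMdrift}{Let $S$ be a non-absorbing state of the Moran process on
a strongly connected $\Delta$-regular digraph. The expected increase in~$\Phi$
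at the next change of state is at least
$\frac{r-1}{r+1}\,(\Delta-2m(S))^+$.}
\begin{lemma}[Drift lemma]\label{lem:drift}\LEMdrift\end{lemma}

The corresponding increase in~$|S|$ is always $\frac{r-1}{r+1}$. Thus $\Phi$ is
a submartingale with the same range as~$|S|$, but it moves almost $\Delta$ times
as fast in the states where the process waits longest.

\subsection{Previous work}

We are not aware of an earlier improvement to the order of the upper bound
in~\eqref{eq:old} for general regular digraphs. Brewster, Nowak and
Tkadlec~\cite{BNT} give polynomial bounds for wider classes of digraphs. For
regular digraphs their bound is $O_r(n^3)$, from any initial set of mutants;
Observation~\ref{obs:any} improves this to $O_r(n^2)$. For regular undirected
graphs, \cite{DGRS} also contains a bound in terms of the isoperimetric number.

The result closest to Theorem~\ref{thm:quad} is due to Kopfov\'a and
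Tkadlec~\cite{KT}. They prove an $O(n^2)$ bound for regular \emph{undirected}
graphs in the limit $r\to\infty$, where mutants are never replaced. The idea of
charging a slow stage to the fast stages after it is central to their proof.
Goldberg, Lapinskas and Richerby~\cite{GLR} bound the total cost of slow states,
which they call barriers, to obtain $o(n^{3+\varepsilon})$ on all undirected
graphs. In the other direction, Haslegrave and Puljiz~\cite{HP} show that $K_n$
is exactly the fastest regular undirected graph for a closely related consensus
process.

We use the decomposition into active steps from~\cite{DGRS}. Functions of the
form $a^{|S\cap U|}$, from which $\Phi$ is assembled, are familiar as duality
functions for interacting particle systems~\cite{SL}. Chains of cliques, on
which our examples are based, are standard extremal examples for random walks on
regular graphs~\cite{AF}. For the relaxation time of such walks, Zhu~\cite{Zhu}
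obtains sharp large-degree bounds in terms of edge-connectivity.

\section{Preliminaries}\label{sec:prelim}

Digraphs have no loops or parallel edges, although they may contain both $(u,v)$
and $(v,u)$. From now on, $G=(V,E)$ is a strongly connected $\Delta$-regular
digraph with $n\ge2$ vertices. We write $N^-(w)$ for the set of in-neighbours
of~$w$, $\overline S$ for $V\setminus S$, and $e(A,B)$ for the number of edges
with tail in~$A$ and head in~$B$. By regularity,
$m(S)=e(S,\overline S)=e(\overline S,S)$. Hence $2m(S)$ counts the edges with
exactly one end in~$S$, which gives
\begin{equation}\label{eq:triangle}
  m(S\sd S')\le m(S)+m(S').
\end{equation}
A vertex of~$S$ has at most $|S|-1$ out-neighbours in~$S$, so
\begin{equation}\label{eq:small}
  m(S)\ge|S|\,(\Delta+1-|S|).
\end{equation}

A \emph{state} is a set of mutants. The total fitness of a state~$S$ of size~$k$
is $W(S)=W_k=n+(r-1)k$. A step is \emph{active} if it changes the state, which
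happens with probability $(r+1)m(S)/(\Delta W(S))$. Let $S_0$ be the initial
state, $S_j$ the state after $j$ active steps, and $N$ the total number of
active steps. Except in Observation~\ref{obs:any}, $S_0$ is an arbitrary fixed
singleton.

For a real function~$F$ on states, define
\begin{align*}
 \D F(S)&=r\sum_{\substack{(u,v)\in E\\ u\in S,\ v\notin S}}
            \big(F(S\cup\{v\})-F(S)\big)
        +\sum_{\substack{(u,v)\in E\\ u\notin S,\ v\in S}}
            \big(F(S\setminus\{v\})-F(S)\big),\\
 \occ{F}&=E\Bigg[\sum_{j=0}^{N-1}\frac{F(S_j)}{(r+1)\,m(S_j)}\Bigg].
\end{align*}
The functional $\occ{\cdot}$ is linear and monotone, and depends only on the
values at non-absorbing states. The expected change in~$F$ at an active step
from~$S$ is $\D F(S)/((r+1)m(S))$. Summing these changes, and likewise the
expected waiting times, we obtain
\begin{equation}\label{eq:dynkin}
  \occ{\D F}=E[F(S_N)]-F(S_0)\qquad\text{and}\qquad
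  E[\Tabs]=\Delta\occ{W}.
\end{equation}

Whatever the history, an active step adds a mutant with probability $r/(r+1)$.
So $(|S_j|)$ is a biased simple random walk, which goes from~$1$ to~$d$ before
reaching~$0$ with probability $(1-r^{-1})/(1-r^{-d})$. In particular, the
fixation probability~$f$ exceeds $1-1/r$. Put $s=(r-1)/(r+1)$. From a state of
size $0<k<n$, the probability that the walk steps up and then reaches
$\min\{k+d,n\}$ before returning to~$k$ is at least
\begin{equation}\label{eq:escape}
  \frac{r}{r+1}\cdot\frac{1-r^{-1}}{1-r^{-d}}\ge\max\left\{s,\frac1{2d}\right\}.
\end{equation}
For $0<k<n$, the expected number of indices~$j$ with $|S_j|=k$ is $(r+1)g_k$,
where
\[ g_k=\frac1r\cdot\frac{r^n-r^k}{r^n-1}\le\frac1r \]
(see \cite[Section~4.3]{DGRS}). Thus each size is visited at most twice in
expectation, and
\begin{equation}\label{eq:steps}
  E[N]\le2n,\qquad \occ{m}=\sum_{k=1}^{n-1}g_k\le\frac{n-1}{r}.
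\end{equation}

On the directed cycle, and also on the undirected one, every reachable
non-absorbing state has $m(S)=\Delta$. Since $\occ{Wm}$ depends only on $n$
and~$r$, it follows that, for every~$G$,
\begin{equation}\label{eq:cycle}
  \occ{Wm}=\sum_{k=1}^{n-1}g_kW_k=T(C_n)\le\frac{r+1}{2r}\,n(n-1).
\end{equation}
As $g_k\ge(1-r^{k-n})/r$, we also have $T(C_n)=\frac{r+1}{2r}n^2-O_r(n)$.

\section{Neighbourhood potentials}\label{sec:potentials}

We begin with the number of mutants in a fixed set $U\subseteq V$. In state~$S$,
let
\[ \alpha_U=e(S,U\setminus S)\qquad\text{and}\qquad
   \beta_U=e(\overline S,U\cap S) \]
count the edges along which $U$ can gain and lose a mutant, respectively. Adding
$e(S,U\cap S)$ to both, and using regularity, gives
\begin{equation}\label{eq:flux}
  \alpha_U-\beta_U=e(S,U)-\Delta|S\cap U|
   =e(S\setminus U,U)-e(S\cap U,\overline U).
\end{equation}
The function $\chi_U(S)=r^{-|S\cap U|}$ satisfies
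\begin{equation}\label{eq:chi}
  \D\chi_U=\chi_U\cdot\big(r\alpha_U(r^{-1}-1)+\beta_U(r-1)\big)
          =-(r-1)\,\chi_U\cdot(\alpha_U-\beta_U).
\end{equation}
When $U=N^-(w)$, we abbreviate $\alpha_U$ and $\beta_U$ to $\alpha_w$
and~$\beta_w$. Recall that $x_w=|S\cap N^-(w)|$, so $\sum_wx_w=\Delta|S|$.

\begin{lemma}\label{lem:mono}
In every state~$S$, we have $\sum_w\alpha_w=\sum_w\beta_w=\Delta m(S)$. Moreover,
for every non-decreasing $\varphi\colon[0,\Delta]\to\mathbb R$,
\[ \sum_w\varphi(x_w)(\beta_w-\alpha_w)\ge0. \]
\end{lemma}
\begin{proof}
An edge from $S$ to~$\overline S$ with head~$v$ is counted by $\alpha_w$ exactly
when $w$ is one of the $\Delta$ out-neighbours of~$v$. The same holds for edges
from $\overline S$ to~$S$ and~$\beta_w$. This proves the first statement.

By~\eqref{eq:flux}, $\beta_w-\alpha_w=\sum_{v\in N^-(w)}(x_w-x_v)$. Let
$I(x)=\int_0^x\varphi$. Since $\varphi$ is non-decreasing,
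$\varphi(x)(x-y)\ge I(x)-I(y)$ for all $x,y\in[0,\Delta]$. Therefore
\[ \sum_w\varphi(x_w)(\beta_w-\alpha_w)
   =\sum_{(v,w)\in E}\varphi(x_w)(x_w-x_v)
   \ge\sum_{(v,w)\in E}\big(I(x_w)-I(x_v)\big). \]
The last sum vanishes, because each vertex has equal in-degree and out-degree.
\end{proof}

The function~$h$ in~\eqref{eq:Phi} is increasing and concave, with $h(0)=0$ and
$h(\Delta)=1$. So $x/\Delta\le h(x)\le1$ on $[0,\Delta]$, and
\begin{equation}\label{eq:range}
  |S|\le\Phi(S)\le n,\qquad \Phi(\emptyset)=0,\qquad\Phi(V)=n.
\end{equation}

\begin{restate}{Lemma}{lem:drift}\LEMdrift\end{restate}
\begin{proof}
Writing $m=m(S)$, we must show that
\begin{equation}\label{eq:drift}
  \D\Phi(S)\ge(r-1)\,m\,(\Delta-2m)^+.
\end{equation}
By~\eqref{eq:chi},
\[ \frac{\D\Phi(S)}{r-1}
   =\sum_w\frac{r^{-x_w}}{1-r^{-\Delta}}(\alpha_w-\beta_w)
   =\sum_wh(x_w)(\beta_w-\alpha_w), \]
where the second equality uses $\sum_w(\alpha_w-\beta_w)=0$. This is
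non-negative by Lemma~\ref{lem:mono}.

Since $\sum_w\beta_w=\Delta m$, the same quantity equals
\[ \Delta m-\sum_w\big[(1-h(x_w))\beta_w+h(x_w)\alpha_w\big]. \]
Each bracket is at most~$m$, because $\alpha_w,\beta_w\le m$. If $x_w=0$, then
$\beta_w=h(x_w)=0$ and the bracket vanishes. It also vanishes if $x_w=\Delta$,
since then $\alpha_w=0$ and $h(x_w)=1$. Any other vertex~$w$ has in-neighbours
of both types, so it is the head of one of the $2m$ edges with exactly one end
in~$S$. Hence $\D\Phi(S)/(r-1)\ge\Delta m-2m^2$, and \eqref{eq:drift} follows.
\end{proof}

For Theorem~\ref{thm:conn} we need a second potential,
\[ \Psi(S)=\sum_wx_w(\Delta-x_w), \]
which measures how mixed the in-neighbourhoods are. Let
$\ell=3\Delta/(1+s\Delta)$.

\begin{lemma}\label{lem:Psi}
Let $S$ and $S'$ be states, and let $d=|S\sd S'|$.
\begin{enumerate}
\item[(i)] $\Psi(S)\le2\Delta m(S)$.
\item[(ii)] $\Psi(S)+\Psi(S')\ge\Delta d(\Delta-d)$.
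\item[(iii)] If $S$ is not absorbing, the expected decrease in~$\Psi$ at an
active step from~$S$ is at most $3\Delta^2/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
One of the factors $x_w$ and $\Delta-x_w$ counts the edges that enter~$w$ from
vertices of the opposite type, and the other is at most~$\Delta$. This
gives~(i).

The term $x_w(\Delta-x_w)$ counts the unordered pairs in $N^-(w)$ that are
separated by~$S$. A pair separated by $A=S\sd S'$ is separated by $S$ or
by~$S'$. Since $x_w(A)\le d$ for all~$w$,
\[ \Psi(S)+\Psi(S')\ge\Psi(A)\ge(\Delta-d)\sum_wx_w(A)=\Delta d(\Delta-d). \]

For (iii), we compute
\begin{align*}
 \D\Psi(S)&=\sum_w\big(r\alpha_w(\Delta-2x_w-1)+\beta_w(2x_w-\Delta-1)\big)\\
  &=\sum_w(2x_w-\Delta)(\beta_w-\alpha_w)-\sum_w(\alpha_w+\beta_w)
     +(r-1)\sum_w\alpha_w(\Delta-2x_w-1).
\end{align*}
By Lemma~\ref{lem:mono}, the first sum on the last line is non-negative and the
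second equals $2\Delta m(S)$. If $\alpha_w>0$ then $x_w\le\Delta-1$, so the
third sum is at least $-\Delta^2m(S)$. The expected decrease is therefore at
most
\[ \frac{2\Delta+(r-1)\Delta^2}{r+1}\le\Delta(1+s\Delta)
   =\frac{3\Delta^2}{\ell}. \qedhere \]
\end{proof}

\section{Regular digraphs}\label{sec:regular}

\subsection{A quadratic bound}

The drift lemma pays for nearly all of the time that is spent at small cuts.

\begin{lemma}\label{lem:split}
If $G$ is $\lambda$-edge-connected, then
\[ E[\Tabs]\le\frac1\lambda\left(T(C_n)+\frac{r+1}{2r}\,n\right)
      +\occ{W\min\{2m,\Delta\}}. \]
\end{lemma}
\begin{proof}
Let $Q(y)=ny+(r-1)y^2/2$. This function is convex and increasing on
$[0,\infty)$, and $Q'(k)=W_k$. Let $F_1(S)=Q(\Phi(S))$ and $F_2(S)=Q(|S|)$. By
convexity, \eqref{eq:range} and~\eqref{eq:drift},
\[ \D F_1\ge Q'(\Phi)\,\D\Phi\ge(r-1)\,Wm\,(\Delta-2m)^+. \]
Since $Q(k\pm1)-Q(k)=\pm W_k+(r-1)/2$, we also have
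\[ \D F_2=(r-1)\,m\left(W+\frac{r+1}2\right). \]
By~\eqref{eq:range}, $F_1$ and $F_2$ agree on the absorbing states and
$F_1(S_0)\ge F_2(S_0)$. So \eqref{eq:dynkin} gives
$\occ{\D F_1}\le\occ{\D F_2}$. Using \eqref{eq:steps} and~\eqref{eq:cycle}, we
conclude that
\[ \occ{Wm\,(\Delta-2m)^+}\le\occ{Wm}+\frac{r+1}2\occ{m}
   \le T(C_n)+\frac{r+1}{2r}\,n. \]
In a non-absorbing state we have $m\ge\lambda$, so
\begin{equation}\label{eq:pointwise}
  \Delta=(\Delta-2m)^++\min\{2m,\Delta\}
  \le\frac{m\,(\Delta-2m)^+}{\lambda}+\min\{2m,\Delta\}.
\end{equation}
Multiply by~$W$ and apply $\occ{\cdot}$. By~\eqref{eq:dynkin}, the left-hand
side becomes $E[\Tabs]$.
\end{proof}

\begin{restate}{Theorem}{thm:quad}\THMquad\end{restate}
\begin{proof}
Apply Lemma~\ref{lem:split} with $\lambda=1$. By~\eqref{eq:cycle}, the first
term is at most $\frac{r+1}{2r}n^2$ and the second is at most
$2\occ{Wm}\le2\cdot\frac{r+1}{2r}n^2$.
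\end{proof}

\begin{observation}\label{obs:any}
From an arbitrary initial set of mutants, $E[\Tabs]\le\frac{3r}{r-1}n^2$.
Indeed, \eqref{eq:dynkin} holds for any initial state. Applied to $\Phi(S)$ and
to~$|S|$, it shows that $\occ{m(\Delta-2m)^+}$ and $\occ{m}$ are both at most
$n/(r-1)$. Now use \eqref{eq:pointwise} with $\lambda=1$, and $W\le rn$.
\end{observation}

\subsection{A sharp bound via edge-connectivity}

To prove Theorem~\ref{thm:conn}, we must show that the last term of
Lemma~\ref{lem:split} is small when $\Delta$ is large. For a non-absorbing
state~$S$, define its \emph{cost} to be $c(S)=\min\{2,\Delta/m(S)\}$. We will
see that, within a Hamming ball of radius $\Delta/4$, the cost decays
harmonically as $|S|$ moves away from one particular value. The
potential~$\Psi$ limits the number of balls that we need to consider.

\begin{lemma}\label{lem:cost}
$E\big[\sum_{j<N}c(S_j)\big]\le1300\,nH_\Delta/\Delta$.
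\end{lemma}
\begin{proof}
The left-hand side is at most~$4n$ by~\eqref{eq:steps}, so we may assume that
$\Delta\ge20$. Let $R=\lfloor\Delta/4\rfloor$, so $R\ge\Delta/5$. Call a
state~$S$ \emph{calm} if $\Psi(S)\le\Delta^3/20$. The absorbing states are calm,
and so is~$S_0$, because $\Psi(S_0)=\Delta(\Delta-1)$.

We divide the active steps into phases and gaps. Let $\sigma_0=0$. Given
$\sigma_i$, let $\tau_i$ be the least $j\in[\sigma_i,N]$ with
$|S_j\sd S_{\sigma_i}|=R$. If there is no such~$j$, put $\tau_i=N$ and $J=i$,
and stop. Otherwise, let $\sigma_{i+1}$ be the least $j\ge\tau_i$ for which
$S_j$ is calm. The \emph{phases} $[\sigma_i,\tau_i)$, $0\le i\le J$, and the
\emph{gaps} $[\tau_i,\sigma_{i+1})$, $0\le i<J$, partition $\{0,\dots,N-1\}$.

\medskip\noindent\emph{The gaps.}
A state in a gap is not calm, so its cost is at most $40/\Delta$ by
Lemma~\ref{lem:Psi}(i). The expected total cost of the gaps is thus at most
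$80n/\Delta$.

For $i<J$, Lemma~\ref{lem:Psi}(ii) gives
\[ \Psi(S_{\tau_i})\ge\Delta R(\Delta-R)-\Psi(S_{\sigma_i})
   \ge\frac{4\Delta^3}{25}-\frac{\Delta^3}{20}\ge\frac{\Delta^3}{10}. \]
Hence $\Psi$ falls by at least $\Delta^3/20$ between times $\tau_i$ and
$\sigma_{i+1}$. Whether $j$ lies in a gap is determined by $S_0,\dots,S_j$, so
Lemma~\ref{lem:Psi}(iii) yields
\[ \frac{\Delta^3}{20}\,E[J]
   \le E\Bigg[\sum_{j\text{ in a gap}}\big(\Psi(S_j)-\Psi(S_{j+1})\big)\Bigg]
   \le\frac{3\Delta^2}{\ell}\,E[N]. \]
Therefore
\begin{equation}\label{eq:J}
  \ell\,E[J]\le120\,n/\Delta.
\end{equation}

\medskip\noindent\emph{The phases.}
Suppose that phase~$i$ exists, and condition on the history up to
time~$\sigma_i$. Among all sets $B\subseteq V$ with
$|B\sd S_{\sigma_i}|\le R$, choose one that minimises $m(B)$. Let $S$ be a
state of the phase and let $d=|S\sd B|$, so $d\le2R\le\Delta/2$. By the choice
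of~$B$, \eqref{eq:triangle} and~\eqref{eq:small},
\[ 2m(S)\ge m(S)+m(B)\ge m(S\sd B)\ge d\Delta/2. \]
Let $a=\big||S|-|B|\big|$, so $a\le d\le\Delta/2$. Then $c(S)\le4/a$ if $a>0$,
and $c(S)\le2$ if $a=0$. The sum of these bounds over all possible sizes~$|S|$
is at most $2+8H_\Delta\le10H_\Delta$.

It remains to count the visits to each size~$k$. The phase is over once the size
has gone from $k$ to $\min\{k+\Delta,n\}$. So, by~\eqref{eq:escape}, each visit
to size~$k$ is the last one of the phase with conditional probability at least
\[ \max\left\{s,\frac1{2\Delta}\right\}\ge\frac13\left(s+\frac1\Delta\right)
   =\frac1\ell. \]
The conditional expected cost of the phase is therefore at most
$10H_\Delta\ell$. For phase~$0$ we use instead the fact that the whole process
visits each size at most twice in expectation, which gives the bound
$20H_\Delta$.

Adding up, and using \eqref{eq:J} and $\Delta<n$, the expected total cost is at
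most
\[ \frac{80n}{\Delta}+20H_\Delta+10H_\Delta\,\ell\,E[J]
   \le\frac{1300\,nH_\Delta}{\Delta}. \qedhere \]
\end{proof}

\begin{restate}{Theorem}{thm:conn}\THMconn\end{restate}
\begin{proof}
Since $W\le(r+1)n$, Lemma~\ref{lem:cost} gives
\[ \occ{W\min\{2m,\Delta\}}\le n\,E\Bigg[\sum_{j<N}c(S_j)\Bigg]
   \le\frac{1300\,n^2H_\Delta}{\Delta}. \]
Also, $\frac{r+1}{2r}n\le n^2H_\Delta/\Delta$. By Lemma~\ref{lem:split}, the
theorem holds with $C=1301$.
\end{proof}

\subsection{Lower bounds and dense digraphs}

\begin{restate}{Proposition}{prop:lower}\PROPlower\end{restate}
\begin{proof}
Write $k^*=\min\{k,n-k\}$. A state of size~$k$ has $m(S)\le\Delta k^*$, so
\[ E[\Tabs]\ge\sum_{k=1}^{n-1}\frac{g_kW_k}{k^*},\qquad\text{whereas}\qquad
   T(K_n)=\sum_{k=1}^{n-1}g_kW_k\,\frac{n-1}{k(n-k)}. \]
The first bound follows from
$\frac{n-1}{k(n-k)}\le\frac1k+\frac1{n-k}\le\frac1{k^*}+\frac2n$ and
$g_kW_k\le n$.

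For $k\le n/2$, we have $rg_k\ge1/2$ and $W_k\ge n$, while $rg_{n-k}\ge1-1/r$
and $W_{n-k}\ge rn/2$. Hence $g_kW_k+g_{n-k}W_{n-k}\ge n/2$. Pairing $k$ with
$n-k$ gives $E[\Tabs]\ge\frac n4\sum_k1/k^*\ge\frac14nH_{n-1}$.
\end{proof}

\begin{observation}\label{obs:dense}
Suppose that $n\le2\Delta+1$. The smaller side of any cut has size
$1\le k\le\Delta$, and $k(\Delta+1-k)\ge\Delta$ for such~$k$. By~\eqref{eq:small},
every $\Delta$-regular digraph on $n$ vertices is then $\Delta$-edge-connected.
Since $\Delta\ge n/3$, Theorem~\ref{thm:conn} and Proposition~\ref{prop:lower}
show that $E[\Tabs]=\Theta(n\log n)$, uniformly in~$r$.
\end{observation}

\section{Slow regular digraphs}\label{sec:slow}

We now construct digraphs that match Theorem~\ref{thm:conn}. Until the final
proof, we assume that $\Delta\ge3$, $1\le\lambda\le\Delta$ and $n\ge2\Delta+2$.
Let $L=\Delta+1$ and $q=\lfloor n/L\rfloor\ge2$, and note that
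\begin{equation}\label{eq:q}
  n<(q+1)L\le4(q-1)\Delta.
\end{equation}

\subsection{The family of digraphs}

The digraph $G_{n,\Delta,\lambda}$ consists of $q$ \emph{blocks}, arranged in a
cycle. One block has $n-(q-1)L$ vertices, a number between $L$ and $2\Delta+1$,
and each of the others has $L$ vertices. Label the vertices of a block of
size~$b$ by the residues modulo~$b$. Give each vertex~$y$ a \emph{short} edge
to $y+1$ and \emph{long} edges to $y+2,\dots,y+\Delta$. Finally, in every block
and for each $y\in\{0,\dots,\lambda-1\}$, redirect the short edge from~$y$ so
that it ends at vertex $y+1$ of the next block. The result is $\Delta$-regular,
and each block sends exactly $\lambda$ edges to the next.

In state~$S$, a block is \emph{full} if it lies in~$S$, \emph{empty} if it lies
in~$\overline S$, and \emph{mixed} otherwise. A state with no mixed block is
\emph{pure}.

\begin{lemma}\label{lem:family}
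Every mixed block contains at least $\Delta-1$ long edges from $S$
to~$\overline S$. The digraph $G_{n,\Delta,\lambda}$ is
$\lambda$-edge-connected.
\end{lemma}
\begin{proof}
The long edges of a block form a $(\Delta-1)$-regular digraph, so equally many
of them cross the cut in each direction. Let $A$ be the smaller of the two parts
into which $S$ divides the block, so $1\le|A|\le\Delta$. If $|A|<\Delta$, then
at least $|A|(\Delta-|A|)\ge\Delta-1$ long edges leave~$A$, as
in~\eqref{eq:small}. If $|A|=\Delta$, then the block has at least $2\Delta$
vertices, so each vertex lies on at most one $2$-cycle of long edges. Then $A$
spans at most $\binom\Delta2+\frac\Delta2=\Delta^2/2$ long edges, and at least
$\lceil\Delta(\Delta-2)/2\rceil\ge\Delta-1$ leave it.

Now let $\emptyset\ne S\ne V$. If $S$ is pure, then some full block is followed
by an empty one, so $m(S)\ge\lambda$. If at least two blocks are mixed, then
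$m(S)\ge2(\Delta-1)\ge\lambda$. Suppose that exactly one block is mixed. The
short edges form disjoint cycles that cover~$V$, and each of these cycles visits
every block. If no short edge left~$S$, then $S$ and $\overline S$ would both be
unions of such cycles, and every block would be mixed. So some short edge
leaves~$S$, and $m(S)\ge\Delta\ge\lambda$.
\end{proof}

\subsection{Bounding the absorption time}

Consider the process on $G_{n,\Delta,\lambda}$. Number the blocks
$V_0,\dots,V_{q-1}$ in cyclic order, so that the initial mutant is in~$V_0$. For
$1\le j<q$, let
\[ t_j=\occ{\mathbf 1[\text{$S$ is a union of exactly $j$ blocks}]},
   \qquad\text{and let}\qquad
   \tmix=\occ{\mathbf 1[\text{$S$ is not pure}]}. \]
The next two lemmas account for the two terms in Theorem~\ref{thm:conn}.

\begin{lemma}\label{lem:front}
We have
\begin{equation}\label{eq:front}
  \frac{r-1}{1-r^{-L}}\sum_{j=1}^{q-1}t_j+r\,\tmix
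  \ge\left(1-\frac1r\right)(1-r^{-L})\,\frac{q-1}{\lambda}.
\end{equation}
Consequently, $E[\Tabs]\ge\frac{(r-1)^2}{4r^3}\,n^2/\lambda$.
\end{lemma}
\begin{proof}
Let $U_j=V_j\cup\dots\cup V_{q-1}$ and $F=\sum_{j=1}^{q-1}(1-\chi_{U_j})$. Only
$\lambda$ edges enter~$U_j$, and they all come from~$V_{j-1}$. By
\eqref{eq:flux} and~\eqref{eq:chi},
\[ \D F(S)\le(r-1)\lambda
   \sum_{\substack{1\le j<q\\ S\cap V_{j-1}\ne\emptyset}}r^{-|S\cap U_j|}. \]
For $j<j'$, we have $|S\cap U_j|\ge|S\cap U_{j'}|+|S\cap V_{j'-1}|$. So the
numbers $|S\cap U_j|$ in this sum are distinct, and they differ by at least~$L$
if $S$ is pure. Comparing with a geometric series, $\D F(S)\le r\lambda$ in
every state, and $\D F(S)\le(r-1)\lambda/(1-r^{-L})$ in pure states. On the
other hand, $F(S_0)=F(\emptyset)=0$, so \eqref{eq:dynkin} gives
\[ \occ{\D F}=f\,F(V)\ge(1-1/r)(1-r^{-L})(q-1). \]
This proves~\eqref{eq:front}. Both coefficients on its left-hand side are at
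most~$r$, so $\occ{1}\ge(1-1/r)^2(q-1)/(r\lambda)$. The last statement follows
from $E[\Tabs]\ge\Delta n\occ{1}$ and~\eqref{eq:q}.
\end{proof}

\begin{observation}
The same argument gives undirected examples when $n=qL$. Take $q$ copies of
$K_L$, delete an edge $a_ib_i$ from the $i$th copy, and add the edges
$b_ia_{i+1}$, with indices modulo~$q$. For $1\le j\le\lfloor q/2\rfloor$, let
$U_j$ be the union of the copies at cyclic distance at least~$j$ from the copy
that holds the initial mutant. Two edges enter~$U_j$, both from copies at
distance $j-1$. Hence
$E[\Tabs]\ge\frac{(r-1)^2}{2r^3}\,n\Delta\lfloor q/2\rfloor=\Omega_r(n^2)$, with
a constant that does not depend on~$\Delta$.
\end{observation}

\begin{lemma}\label{lem:log}
If $n$ is sufficiently large in terms of~$r$, then
$E[\Tabs]\ge\frac{r-1}{16r^2}\,n^2(\ln\Delta)/\Delta$.
\end{lemma}
\begin{proof}
Give each vertex of~$V_j$ weight~$\Delta^j$. Let $Z_t$ be the total weight of
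the mutants after $t$ steps, active or not, so $Z_0=1$. At any step, a given
mutant in~$V_j$ reproduces with probability at most $r/n$. At most one of its
out-neighbours is in another block, so the expected weight of the vertex that it
chooses is at most $2\Delta^j$. Hence the conditional expectation of $Z_{t+1}$
is at most $(1+2r/n)Z_t$, and $e^{-2rt/n}Z_t$ is a non-negative supermartingale.

At fixation, the total weight is at least~$\Delta^q$. Optional stopping gives
$f\Delta^q\,E[e^{-2r\Tabs/n}\mid\text{fixation}]\le1$, so, by Jensen's
inequality,
\[ E[\Tabs]\ge f\,E[\Tabs\mid\text{fixation}]
   \ge\frac{fn}{2r}\,(q\ln\Delta+\ln f). \]
By \eqref{eq:q} and $3\le\Delta<n$, we have
$q\ln\Delta\ge n(\ln\Delta)/(4\Delta)\ge(\ln n)/4$. Since $f>1-1/r$, it follows
that $q\ln\Delta+\ln f\ge n(\ln\Delta)/(8\Delta)$ for large~$n$.
\end{proof}

\subsection{The leading constant}

The waiting time in a state is proportional to its total fitness. To obtain the
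exact constant, we must therefore show that the time guaranteed
by~\eqref{eq:front} is not concentrated on states with few mutants.

\begin{lemma}\label{lem:early}
Fix $r>1$, and suppose that $\Delta/n\to0$ and $\lambda H_\Delta/\Delta\to0$.
Then, uniformly for $0\le i<q$,
\[ \sum_{j>i}t_j\ge\frac{q-i-o(q)}{r\lambda}. \]
\end{lemma}
\begin{proof}
The hypotheses imply that $\Delta\to\infty$, $q\to\infty$ and $q\Delta\sim n$.
A state that is not pure has $m(S)\ge\Delta-1$ by Lemma~\ref{lem:family}, so its
cost is $\Delta/m(S)$. Lemma~\ref{lem:cost} therefore gives
$\tmix=O(nH_\Delta/\Delta^2)=o(q/\lambda)$. By~\eqref{eq:front},
$\sum_jt_j\ge(q-o(q))/(r\lambda)$. So it suffices to prove that
\begin{equation}\label{eq:early}
  \sum_{j\le i}t_j\le\frac{i+o(q)}{r\lambda}.
\end{equation}

Say that a \emph{collapse} occurs when a block becomes empty, having been mixed
at all times since it was last full. Let $X$ be the number of collapses. While a
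block~$U$ is mixed, Lemma~\ref{lem:family} gives $\alpha_U\ge\Delta-1$.
By~\eqref{eq:flux}, $\beta_U\le\alpha_U+\lambda\le\sqrt r\,\alpha_U$ once
$\lambda/\Delta$ is small enough. The function $F(S)=r^{|U\setminus S|/2}$ then
satisfies
\[ \D F=F\cdot(\sqrt r-1)(\beta_U-\sqrt r\,\alpha_U)\le0 \]
while $U$ is mixed. By optional stopping, each time a full block loses a mutant,
the probability that it empties before it is full again is at most
$r^{1/2}/r^{L/2}=r^{-\Delta/2}$. Hence $E[X]\le r^{-\Delta/2}E[N]=o(q)$.

List the non-absorbing pure states in the order in which they are visited, and
merge consecutive equal entries. Let $B_1,B_2,\dots$ be the resulting list.
Suppose that exactly $d$ of the blocks in~$B_a$ are missing from~$B_{a+1}$. Then
at least $d$ collapses occurred between these two entries. The number of full
blocks increased by at least~$1$ if $d=0$, and decreased by at most~$d$
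otherwise, so in both cases its change is at least $1-2d$. Thus $B_a$ contains
at least $a-2X$ blocks, and at most $i+2X$ entries contain $i$ or fewer blocks.

The list is empty unless the number of mutants reaches~$L$, which has
probability $(1-r^{-1})/(1-r^{-L})$. So the expected number of entries with at
most $i$ blocks is at most
\[ \frac{1-r^{-1}}{1-r^{-L}}\,i+2E[X]=\frac{r-1}{r}\,i+o(q). \]
From the time at which an entry begins, the active steps visit its state at most
$1/s$ times in expectation, by~\eqref{eq:escape} with $d=n$. Each visit
contributes at most $1/((r+1)\lambda)$ to the sum that defines $\occ{\cdot}$. An
entry therefore contributes at most $1/((r-1)\lambda)$ in conditional
expectation, and \eqref{eq:early} follows.
\end{proof}

\begin{restate}{Theorem}{thm:tight}\THMtight\end{restate}
\begin{proof}
Part~(ii) is Observation~\ref{obs:dense}. The upper bounds in (i) and~(iii)
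follow from Theorem~\ref{thm:conn} and~\eqref{eq:cycle}.

For the lower bound in~(i), we may assume that $n$ is large in terms of~$r$,
since $\Tabs\ge1$. If $\Delta\le2$, take the directed or the undirected cycle.
It is $\Delta$-edge-connected and has expected absorption time
$T(C_n)=\Theta_r(n^2)$. If $\Delta\ge3$, then $H_\Delta\le2\ln\Delta$, and the
bound follows from Lemmas \ref{lem:family}, \ref{lem:front} and~\ref{lem:log}.

For the lower bound in~(iii), take $G_{n,\Delta,\lambda}$ again. By
Lemma~\ref{lem:early},
\[ \sum_jt_j\ge(1-o(1))\frac{q}{r\lambda}\qquad\text{and}\qquad
   \sum_jj\,t_j=\sum_{i=0}^{q-1}\sum_{j>i}t_j\ge(1-o(1))\frac{q^2}{2r\lambda}. \]
A union of $j$ blocks has total fitness at least $n+(r-1)jL$. Using
\eqref{eq:dynkin} and $q\Delta\sim qL\sim n$, we conclude that
\[ E[\Tabs]\ge\Delta\sum_j\big(n+(r-1)jL\big)t_j
   \ge(1-o(1))\,\frac{n^2}{r\lambda}\left(1+\frac{r-1}2\right)
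   =(1-o(1))\,\frac{r+1}{2r}\cdot\frac{n^2}{\lambda}. \qedhere \]
\end{proof}

\end{document}
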